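\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{\indent Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{{\rm U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hq}{\hat{\mathfrak q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Om}{\Omega}
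\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Integrable representations of nonzero level]
{Integrable representations of affine superalgebras at nonzero level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most untwisted affine superalgebras have no integrable modules of nonzero level with finite dimensional weight spaces. We drop the condition on weight spaces and classify the irreducible integrable modules of nonzero level, in terms of those of the even subalgebra, for $\hat A(m,n)$ ($m\ne n$), $\hat B(m,n)$, $\hat D(m,n)$, $\hat D(2,1;\alpha)$, $\hat F(4)$ and $\hat G(3)$, whenever the even part has at least two simple components. For $\hat A(m,n)$ every such module is a Kac module. In the other cases it is induced from the even subalgebra. Over the derived superalgebra, all these induced modules are irreducible, so that induction gives a bijection. In contrast with the finite dimensional theory, there are no atypical modules.
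\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Let $\fg$ be a basic classical Lie superalgebra over $\C$ \cite{K77}, with Cartan subalgebra $\fh$ and invariant form $(\cdot|\cdot)$, and put $L=\C[t,t^{-1}]$. We write $x[f]=x\otimes f$ and $x(n)=x[t^n]$ for $x\in\fg$ and $f\in L$. The untwisted affine superalgebra of $\fg$ and its derived superalgebra are
\[
G=\hg\oplus\C d,\qquad \hg=\fg\otimes L\oplus\C c,
\]
where $c$ is central and
\[
[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}(x|y)c,\qquad [d,x(n)]=nx(n).
\]
For a subalgebra $\fq\subset\fg$ we set $\hq=\fq\otimes L\oplus\C c$. A $\hg$-module is \emph{integrable} if $\fh$ acts semisimply and $x(n)$ acts locally nilpotently for all even root vectors $x$ and all $n\in\Z$. For $G$-modules we also ask that $d$ act semisimply. A module has \emph{level} $k$ if $c$ acts by the scalar $k$.

Chari and Pressley \cite{Ch,CP86} determined the irreducible integrable modules with finite dimensional weight spaces for affine Lie algebras. The corresponding problem for untwisted affine superalgebras was treated by Rao and Zhao \cite{RZ} and by Wu and Zhang \cite{WZ}. Twisted cases and non-integrable modules are studied, under the same finiteness condition, in \cite{RF,KRY,Y}. Integrable modules with infinite dimensional weight spaces were constructed for affine Lie algebras in \cite{CP87}. Li \cite{Li} characterised them within a category defined by a rationality condition on the currents.

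In this paper $\fg$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
A(m,n)\ \ (m,n\ge1,\ m\ne n),\qquad B(m,n)\ \ (m,n\ge1),\\
D(m,n)\ \ (m\ge2,\ n\ge1),\qquad D(2,1;\alpha),\qquad F(4),\qquad G(3).
\end{gathered}
\end{equation}
Apart from $A(n,n)$, these are all the basic classical Lie superalgebras whose even part has more than one simple ideal. At nonzero level, two of the simple ideals have levels of opposite sign. For this reason there are no integrable modules of nonzero level which are of highest weight or have finite dimensional weight spaces \cite{JZ,KW,RZ}. The fact is often quoted without these provisos, as in \cite[\S1]{WZ}. Accordingly, work at nonzero level has dealt with weaker notions of integrability \cite{KW,RF}, with other superalgebras \cite{GS}, or with smooth modules \cite{DGWY}.

Our purpose is to describe all irreducible integrable modules of nonzero level for the superalgebras \eqref{eq:list}, with no finiteness or smoothness assumption. The answer is given in Theorem \ref{thm:main}. If $\fg\ne A(m,n)$, then
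\[
V\longmapsto \U(\hg)\otimes_{\U(\hg_{\bar0})}V
\]
is a bijection from the irreducible integrable $\hg_{\bar0}$-modules of level $k\ne0$ to the irreducible integrable $\hg$-modules of level $k$. If $\fg=A(m,n)$, the irreducible integrable modules of level $k$ are exactly the two Kac modules attached to each such $V$. Theorem \ref{thm:d} shows that irreducible integrable $G$-modules of nonzero level are induced in the same way. Such modules exist at every level allowed by the obvious integrality condition (Corollary \ref{cor:exist}).

The closest result known to us concerns finite dimensional Lie superalgebras of type I. There Chen and Mazorchuk \cite{CM} obtain a bijection by taking the irreducible quotient of a Kac module. In our setting no quotient is needed, and the type II superalgebras are included.

The paper is organised as follows. Section \ref{sect:ind} fixes notation and contains two lemmas. In Section \ref{sect:generic} we restrict an irreducible integrable module to the subalgebra whose odd currents vanish at a transcendental point. Section \ref{sect:ann} shows that if this restriction is reducible, then the module carries fermionic annihilation operators and is induced. Section \ref{sect:pole} shows that the restriction cannot always be irreducible, and this is where the opposite signs enter. The classification is completed in Section \ref{sect:main}.

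Our method does not use extremal weights, which need not exist here. Lemma \ref{lem:order} and Section \ref{sect:ann} adapt Blattner's ideas on induced and produced modules \cite{Bl}; see also \cite[Chapter 5]{Di}. Section \ref{sect:pole} borrows from the theory of conformal blocks \cite{TUY} the device of inserting a vacuum module at an extra point, and from \cite{Li} the use of rational currents.

\section{Induced modules}\label{sect:ind}

All modules and submodules are $\Z_2$-graded, and isomorphisms are even. The symbols $\Hom$ and $\End$ without a subscript denote all linear maps, with the usual action of the superalgebra.

\subsection{The superalgebras}
We say that $A(m,n)$ is of type I and that the other members of \eqref{eq:list} are of type II. Write $\fg_{\bar0}=\fg_{ss}\oplus\fz$, with $\fg_{ss}$ semi-simple and $\fz$ the centre. For each even root $\beta$ fix an $\mathfrak{sl}_2$-triple $e_\beta,h_\beta,f_\beta$ and put $\kappa_\beta=(e_\beta|f_\beta)\ne0$. We use the following facts from \cite{K77}.
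\begin{enumerate}
\item[(F1)] In type II, $\fz=0$ and $\fg_{\bar1}$ is a nontrivial irreducible $\fg_{ss}$-module. In type I, $\fz=\C\zeta$ and $\fg_{\bar1}=\fg_{+1}\oplus\fg_{-1}$, where $\zeta$ acts on $\fg_{\pm1}$ by $\pm1$. The $\fg_{ss}$-modules $\fg_{\pm1}$ are nontrivial, irreducible and non-isomorphic.
\item[(F2)] Some $h_0\in\fh$ has even integer eigenvalues on $\fg_{\bar0}$ and odd integer eigenvalues on $\fg_{\bar1}$.
\item[(F3)] Every even invariant bilinear form on $\fg$ is a multiple of $(\cdot|\cdot)$.
\item[(F4)] If $\ell$ lies in an extension field of $\C$ and $\ell\kappa_\beta\in\Z_{\ge0}$ for all even roots $\beta$, then $\ell=0$.
\end{enumerate}
For $D(2,1;\alpha)$, (F4) holds because the sum of $1/\kappa_\beta$ over the three positive even roots is zero. In the other cases two of the $\kappa_\beta$ have a negative ratio.

\subsection{Integrable modules}
Integrable $\hg_{\bar0}$-modules are defined by the same conditions as integrable $\hg$-modules. On an irreducible integrable module for either algebra, (F2) shows that the parity of a weight vector is determined by its weight. So the module is also irreducible as an ungraded module. It has countable dimension, and hence only scalar endomorphisms. In particular it has a level, and it remains irreducible, with only scalar endomorphisms, after any extension of the ground field.

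The elements $e_\beta(n)$, $h_\beta+n\kappa_\beta c$, $f_\beta(-n)$ form an $\mathfrak{sl}_2$-triple. Thus $k\kappa_\beta\in\Z$ if there is a nonzero integrable module of level $k$.

\begin{definition}
For a $\hg_{\bar0}$-module $V$ let $\Ind(V)=\U(\hg)\otimes_{\U(\hg_{\bar0})}V$. In type I put $\fq_\pm=\fg_{\bar0}\oplus\fg_{\pm1}$, let $\fg_{\pm1}\otimes L$ act on $V$ by zero, and define the Kac modules $K^\pm(V)=\U(\hg)\otimes_{\U(\hq_\pm)}V$.
\end{definition}

These modules are integrable if $V$ is. If $V$ is a $G_{\bar0}$-module, they are $G$-modules.

\begin{lemma}\label{lem:nil}
Let $v$ be a vector in an integrable module and let $e=e_\beta$. For some $N\ge1$ we have
\[
\sum_{\substack{m_1,\dots,m_N\ge0\\ m_1+\dots+m_N=n}}e(m_1)\cdots e(m_N)v=0\qquad\text{for all }n\ge0 .
\]
\end{lemma}

\begin{proof}
The elements $e(0)$ and $f_\beta(1)$ generate the positive part $\fn^+$ of an affine $\mathfrak{sl}_2$. Choose $a,b\ge0$ with $e(0)^{a+1}v=f_\beta(1)^{b+1}v=0$. By \cite[Corollary 10.4]{K90}, these two relations define, as an $\fn^+$-module, an irreducible integrable lowest weight module of level $-(a+b)$. So it suffices to prove the lemma for its lowest weight vector. On this module $(\sum_{m\in\Z}e(m)z^{-m})^{a+b+1}=0$ by \cite[\S6.6]{LL}. The $e(m)$ commute, and those with $m<0$ kill the lowest weight vector. Hence $N=a+b+1$ works.
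\end{proof}

\subsection{Reduction to first order}
Let $\fp\subset\fs\subset\fL$ be Lie superalgebras over a field $\Om$ of characteristic zero. Let $Q$ be an $\fs$-module which is finitely generated over $\fp$, and put
\[
I=\U(\fL)\otimes_{\U(\fs)}Q,\qquad A=\U(\fL)\otimes_{\U(\fs)}\Om,\qquad \fn=\fL/\fs .
\]
The PBW filtrations $Q=I_0\subset I_1\subset\cdots$ and $A_0\subset A_1\subset\cdots$ consist of $\fs$-submodules. We have $I_j/I_{j-1}=\Sym^j(\fn)\otimes Q$, where $\Sym$ denotes the supersymmetric power.

\begin{lemma}\label{lem:order}
Assume that $\fp$ acts locally finitely on $A$. Let $\Theta\subset\Hom(Q,I)$ be a finite dimensional $\fp$-submodule with $\Theta(Q)\not\subset Q$. Then there is a $\fp$-submodule $\Theta_1\subset\Hom(Q,I_1)$ with $\Theta_1(Q)\not\subset Q$, which is a subquotient of $B^*\otimes\Theta$ for a finite dimensional $\fp$-submodule $B\subset A$.
\end{lemma}

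\begin{proof}
The $\fp$-module $\Theta\otimes Q$ is finitely generated. So there is a least $j\ge1$ with $\Theta(Q)\subset I_j$. Let $\Delta:I\to A\otimes I$ be the $\fL$-homomorphism with $\Delta(u)=1\otimes u$ for $u\in Q$. Then $\Delta(I_j)\subset\sum_aA_a\otimes I_{j-a}$. By finite generation, $\Delta\Theta(Q)\subset B\otimes I$ for a finite dimensional $\fp$-submodule $B\subset A$.

Let $\Theta_1$ be spanned by the maps $(\eta\otimes1)\Delta\theta$, where $\theta\in\Theta$ and $\eta\in A^*$ vanishes on $A_{j-2}$ (with $A_{-1}=0$). These maps depend only on $\theta$ and $\eta|_B$, and they take values in $I_1$. The component $\Sym^j(\fn)\to\Sym^{j-1}(\fn)\otimes\fn$ of the comultiplication is injective. Hence they do not all take values in $I_0$.
\end{proof}

\section{Restriction at generic points}\label{sect:generic}

Let $\Om$ be an algebraic closure of the field $\C(z_1,z_2)$ of rational functions. A subscript $\Om$ denotes extension of scalars. Fix a nonempty subset $Z\subset\{z_1,z_2\}$ and an integer $r\ge1$, and set
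\[
J=\prod_{z\in Z}(t-z)^rL_\Om,\qquad \fk_J=\fg\otimes J\oplus\Om c,\qquad \fp_J=(\hg_{\bar0})_\Om+\fk_J .
\]
Then $\fk_J$ is an ideal of $\hg_\Om$, and $\fp_J$ is a subalgebra of finite, purely odd codimension. Let $F_0\subset L$ be the space of polynomials of degree less than $r|Z|$. We have $L_\Om=J\oplus(F_0)_\Om$, and we write $\pi$ for the projection onto the second summand.

\begin{definition}
Let $\fp$ be one of $(\hg_{\bar0})_\Om$, $\fp_J$, $\hg_\Om$. A \emph{jet module} of order $J$ is a finite dimensional $\fp$-module annihilated by $\fp\cap\fk_J$. A submodule of $\Hom(X,X')$ which is a jet module is called a \emph{jet family}.
\end{definition}

In this section all jet modules have order $J$. For the first two choices of $\fp$, they are the finite dimensional modules of the Lie algebra $\fg_{\bar0}\otimes L_\Om/J$.

\subsection{Separation of the two actions}
Let $M$ be an integrable $\hg_{\bar0}$-module. The root vectors of $\fg_{ss}$ can be exponentiated on $M$. So if $x\in\fg_{ss}$ is conjugate to a root vector, then $x\otimes L$ acts on $M$ by commuting locally nilpotent operators.

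\begin{lemma}\label{lem:gap}
Let $x$ be as above and $0\ne u\in M_\Om$. Then $\U(x\otimes J)u$ contains a nonzero vector annihilated by $x\otimes F_0$.
\end{lemma}

\begin{proof}
Write $u=\sum_ia_i\otimes u_i$ with $a_i\in\Om$ and $u_i\in M$. Choose $q$ with $(x\otimes F_0)^{q+1}u_i=0$ for all $i$. Let $\cP$ be the complex span of the functions $a_iP$ on $(F_0)_\Om$, where $P$ is a complex polynomial function on $F_0$ of degree at most $q$. Call $g\in\C[t]$ \emph{good} if no nonzero element of $\cP$ vanishes at $\pi(g)$.

Good polynomials exist. Indeed, let $R\subset\Om$ be the complex algebra generated by the $a_i$ and $Z$. Then $\cP$ is a finite dimensional space of regular functions on the irreducible variety ${\rm Spec}(R)\times F_0$. The elements of $Z$ are distinct nonconstant functions on ${\rm Spec}(R)$. So we can successively choose finitely many points $(y_j,f_j)$ such that no nonzero element of $\cP$ vanishes at all of them, and such that the numbers $z(y_j)$, for all $j$ and all $z\in Z$, are pairwise distinct. Choose $g_*\in\C[t]$ with
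\[
g_*\equiv f_j \mod \prod_{z\in Z}(t-z(y_j))^r\qquad\text{for all }j .
\]
Then $\pi(g_*)$ has coefficients in $R$ and specialises to $f_j$ at $y_j$. Hence $g_*$ is good.

Put $F=F_0+\C g_*$. Goodness is the injectivity of a linear map between finite dimensional complex spaces which depends polynomially on $g\in F$. So the good elements are Zariski dense in $F$. Let $n$ be maximal with $(x\otimes F)^nu\ne0$. Suppose that $x[g]^nu=0$ for all $g\in F_\Om\cap J$. For a good $g\in F$ and $\xi\in M^*$, the function
\[
f\longmapsto\xi\big(x[g-f]^nu\big),\qquad f\in(F_0)_\Om,
\]
belongs to $\cP$ and vanishes at $\pi(g)$. It is therefore zero, and $x[g]^nu=0$. By density and polarisation, $(x\otimes F)^nu=0$, a contradiction. Thus $x[g]^nu\ne0$ for some $g\in F_\Om\cap J$. By maximality of $n$, this vector is annihilated by $x\otimes F$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $E$ be a jet module for $(\hg_{\bar0})_\Om$.
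\begin{enumerate}
\item Every nonzero $(\hg_{ss})_\Om$-submodule $Y\subset E\otimes M_\Om$ contains a nonzero subspace which is stable under the action of $(\hg_{ss})_\Om$ on the factor $E$ alone.
\item Let $M$ be an integrable $\hg$-module and let $E$ be irreducible. Then every nonzero $\fp_J$-submodule of $E\otimes M_\Om$ contains $E\otimes Q$ for a nonzero $\fp_J$-submodule $Q\subset M_\Om$. In particular, $E\otimes Q$ is irreducible if $Q$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\fk=\fg_{ss}\otimes J\oplus\Om c$ and $\mathcal U=\U((\hg_{ss})_\Om)$. The ideal $\fk$ acts on the second factor only. Choose a basis $x_1,\dots,x_s$ of $\fg_{ss}$ consisting of conjugates of root vectors. Starting from $Y_0=Y$, we apply Lemma \ref{lem:gap} to the direct sum of $\dim E$ copies of $M$. This gives nonzero vectors $y_i\in Y_{i-1}$ annihilated by $1\otimes x_i[F_0]$, and we set $Y_i=\U(\fk)y_i\subset Y_{i-1}$. As $\fk$ is an ideal, $Y_i$ is stable under $1\otimes x_i[F_0]$. By the PBW theorem,
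\[
\mathcal U=\U(x_1[F_0])\cdots\U(x_s[F_0])\,\U(\fk),
\]
so $(1\otimes\mathcal U)y_s\subset Y$. Since $Y$ is stable under the diagonal action, $(\mathcal U\otimes\mathcal U)y_s\subset Y$.

(2) The centre $\fz\otimes L_\Om$ acts on $E$ by scalars, so $E$ is irreducible over $(\hg_{ss})_\Om$. By (1) and Burnside's theorem, a nonzero submodule $Y$ contains $E\otimes u$ for some $u\ne0$. The set of all $u$ with $E\otimes u\subset Y$ is a $\fp_J$-submodule.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $M$ be an integrable $\hg$-module, let $\fp$ be $\fp_J$ or $(\hg_{\bar0})_\Om$, and let $Q\subset M_\Om$ be an irreducible $\fp$-submodule. Then $\hg_{ss}$ acts trivially on every jet family $\Theta\subset\Hom(Q,M_\Om)$.
\end{lemma}

\begin{proof}
Let $\phi:Q\to\Theta^*\otimes M_\Om$ be the homomorphism defined by $\Theta$. Apply Lemma \ref{lem:sep}(1) to its graph in $(\Om\oplus\Theta^*)\otimes M_\Om$. We obtain $0\ne u\in Q$ such that $(0,(a\otimes1)\phi(u))$ lies in the graph for all $a\in\hg_{ss}$. Hence $(a\otimes1)\phi(u)=0$. This says that $u$ is annihilated by all maps in the $\fp$-submodule $\hg_{ss}\cdot\Theta$. The common kernel of these maps is a submodule of $Q$, so it equals $Q$.
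\end{proof}

\subsection{The socle}
From here to the end of Section \ref{sect:pole}, $M$ is an irreducible integrable $\hg$-module of level $k$.

\begin{lemma}\label{lem:socle}
The module $M_\Om$ contains an irreducible $\fp_J$-submodule.
\end{lemma}

\begin{proof}
Since $\fp_J$ has finite odd codimension, $M_\Om$ is finitely generated over $\fp_J$. So it has an irreducible quotient $S$, and it embeds in $\Hom_{\U(\fp_J)}(\U(\hg_\Om),S)$. The latter has a finite $\fp_J$-filtration with quotients $E\otimes S$, where the $E$ are irreducible jet modules. Hence some nonzero $\fp_J$-submodule $Q\subset M_\Om$ embeds in one of the $E\otimes S$.

Consider the corresponding nonzero map $E^*\otimes Q\to S$. If its kernel were nonzero, it would contain $E^*\otimes Q'$ with $Q'\ne0$, by Lemma \ref{lem:sep}(2). Then $Q'$ would map to zero in $E\otimes S$, which is impossible. Thus $E^*\otimes Q\cong S$, and $Q$ is irreducible.
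\end{proof}

Fix such a submodule $Q_J$ and let $\fs_J=\{a\in\hg_\Om\mid aQ_J\subset Q_J\}$. This subalgebra contains $\fp_J$.

Let $W$ run over the irreducible summands of $\fg_{\bar1}$. The associative algebra generated by $\fg_{ss}\otimes L_\Om$ in $\End(W)\otimes L_\Om$ is the whole algebra. Together with (F1) this gives
\begin{equation}\label{eq:n}
\fn:=\hg_\Om/\fs_J=\bigoplus_WW\otimes L_\Om/J_W
\end{equation}
for certain ideals $J_W\supset J$. So $\fn$ has no trivial $\fg_{ss}$-constituent. Its socle over $(\hg_{ss})_\Om$ is a direct sum of pairwise non-isomorphic evaluation modules, each of which is a $\fp_J$-submodule.

\begin{proposition}\label{prop:clifford}
The natural map $I=\U(\hg_\Om)\otimes_{\U(\fs_J)}Q_J\to M_\Om$ is an isomorphism. Every nonzero $\fp_J$-submodule of $M_\Om$ contains $Q_J$.
\end{proposition}

\begin{proof}
Write $Q=Q_J$.

\begin{claim}
The map $I_1\to M_\Om$ is injective.
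\end{claim}

Its kernel meets $Q$ trivially, so it embeds in $\fn\otimes Q$. Suppose it is nonzero. By Lemma \ref{lem:sep}(1) and the description of the socle of $\fn$, its image contains $E\otimes u$, where $E$ is a summand of the socle and $0\ne u\in Q$. Let $\tilde E$ be the preimage of $E$ in $\hg_\Om$. Then $\tilde Eu\subset Q$ in $M_\Om$. The vectors $u\in Q$ with this property form a $\fp_J$-submodule, so $\tilde EQ\subset Q$. This contradicts the definition of $\fs_J$.

\begin{claim}
Every jet family in $\Hom(Q,I)$ maps $Q$ into $Q$.
\end{claim}

The module $A$ of Lemma \ref{lem:order} is here a jet module. So it suffices to consider a jet family $\Theta\subset\Hom(Q,I_1)$. By Claim 1 and Lemma \ref{lem:trivial}, $\fg_{ss}$ acts trivially on $\Theta$. Composing with $I_1\to\fn\otimes Q$ gives a homomorphism $\fn^*\otimes\Theta\to\End(Q)$. Its image is a jet family, so $\fg_{ss}$ acts trivially on the image as well. But $\fn^*\otimes\Theta$ has no trivial $\fg_{ss}$-constituent. Hence the homomorphism is zero, which proves the claim.

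\medskip
By Lemma \ref{lem:sep}(2), the $\fp_J$-module $I$ has finite length, with composition factors of the form $E\otimes Q$. An embedding $E\otimes Q\to I$ defines a jet family, so its image is $Q$ by Claim 2. Thus every nonzero $\fp_J$-submodule of $I$ contains $Q$. In particular $I\to M_\Om$ is injective, and it is surjective because $M_\Om$ is irreducible.
\end{proof}

\section{Annihilation operators}\label{sect:ann}

We now descend from $\Om$ to $\C$ and pass from $\fs_J$ to a subalgebra of infinite codimension.

\begin{proposition}\label{prop:induced}
Suppose that $M_\Om$ is reducible over $\fp_J$ for some $J=(t-z_1)^rL_\Om$. Then there are a subalgebra $\fg_{\bar0}\subset\fq\subsetneq\fg$ and an irreducible $\hq$-submodule $V\subset M$ such that
\[
M\cong\U(\hg)\otimes_{\U(\hq)}V .
\]
In type II we have $\fq=\fg_{\bar0}$, and $V$ is the only irreducible $\hg_{\bar0}$-submodule of $M$.
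\end{proposition}

\begin{proof}
We use the subscripts $1$, $2$ and $12$ for the ideals generated by $t-z_1$, $t-z_2$ and $(t-z_1)(t-z_2)$.

By assumption $\fs_J\ne\hg_\Om$. By \eqref{eq:n}, $\fs_J+\fk_1$ is still a proper subalgebra. It contains $\fp_1$, and $M_\Om$ is induced from it. Thus $M_\Om$ is reducible over $\fp_1$, and $\fs_1\neq\hg_\Om$. By \eqref{eq:n} again, $\fs_1$ is the preimage of $\fq_\Om$ under evaluation at $z_1$, where $\fq$ is $\fg_{\bar0}$ or, in type I, possibly $\fq_\pm$. An automorphism of $\Om$ over $\C$ which interchanges $z_1$ and $z_2$ carries $Q_1$ to $Q_2$. So $\fs_2$ is given by the same $\fq$.

By Proposition \ref{prop:clifford} we have $Q_{12}\subset Q_i$, and therefore $Q_i=\U(\fk_i)Q_{12}$ for $i=1,2$. As $\fk_i$ is an ideal, it follows that $\fs_{12}\subset\fs_i$.

For $\nu\in\{1,2,12\}$ let $\cO_\nu=\Hom_{\U(\fs_\nu)}(\U(\hg_\Om),\Om)$. Under convolution this is an exterior algebra on the finite dimensional odd space $(\hg_\Om/\fs_\nu)^*$, and $\hg_\Om$ acts on it by derivations. Its augmentation ideal is nilpotent and $\fs_\nu$-stable.

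\begin{claim}
There is a unique $\cO_\nu$-module structure on $M_\Om$ for which $\cO_\nu\otimes M_\Om\to M_\Om$ is a $\hg_\Om$-homomorphism.
\end{claim}

By Proposition \ref{prop:clifford} and the tensor identity, $\cO_\nu\otimes M_\Om$ is induced from the $\fs_\nu$-module $\cO_\nu\otimes Q_\nu$. So the augmentation $\cO_\nu\otimes Q_\nu\to Q_\nu$ extends uniquely to a homomorphism into $M_\Om$. It is an action, because associativity holds on the generating subspace $\cO_\nu\otimes\cO_\nu\otimes Q_\nu$. Conversely, for any such action the vectors killed by the augmentation ideal form a nonzero $\fs_\nu$-submodule. This submodule contains $Q_\nu$, which gives uniqueness.

\medskip
Now $\cO_1$ and $\cO_2$ are subalgebras of $\cO_{12}$. By uniqueness their actions are restrictions of that of $\cO_{12}$, so they supercommute.

Both $\cO_1$ and $\cO_2$ are obtained by extension of scalars from $\cO=\Hom_{\U(\fq)}(\U(\fg),\C)$. For $\varphi\in\cO$ let $\varphi(z_i)$ be the resulting operator on $M_\Om$. Then
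\begin{equation}\label{eq:cov}
[x[f],\varphi(z_i)]=f(z_i)\,(x\varphi)(z_i),\qquad x\in\fg,\ f\in L .
\end{equation}
By uniqueness, $\varphi(z_i)$ commutes with the automorphisms of $\Om$ over $\C(z_i)$, and interchanging $z_1$ and $z_2$ carries $\varphi(z_1)$ to $\varphi(z_2)$. So both operators come from a single linear map $\varphi(z):M\to M\otimes\C(z)$. For a complex linear functional $\lambda$ on $\C(z)$ put
\[
\varphi_\lambda=(1\otimes\lambda)\varphi(z)\in\End(M).
\]
The operators $\varphi(z_1)$ and $\psi(z_2)$ supercommute, and their products map $M$ into $M\otimes\C(z_1)\otimes\C(z_2)$. Applying $\lambda\otimes\mu$, we see that all $\varphi_\lambda$ and $\psi_\mu$ supercommute.

Let $\fm$ be the augmentation ideal of $\cO$. It is generated by the odd part $\cO_{\bar1}$. Define
\[
V=\{v\in M\mid\varphi(z)v=0\text{ for all }\varphi\in\fm\}.
\]
By \eqref{eq:cov}, $V$ is a $\hq$-submodule.

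\begin{claim}
We have $V\ne0$, and $\U(\hg)\otimes_{\U(\hq)}V\to M$ is injective.
\end{claim}

The operators $\varphi_\lambda$ with $\varphi$ odd give an action on $M$ of the exterior algebra $\Lambda$ of $\cO_{\bar1}\otimes\C(z)^*$. Fix a homogeneous $u\ne0$ in $M$. Each $\varphi(z)u$ is a finite sum of tensors, so the vectors $\varphi_\lambda u$ span a finite dimensional space. Hence a subspace of finite codimension in $\cO_{\bar1}\otimes\C(z)^*$ annihilates $u$, and therefore annihilates $\Lambda u$. So $\Lambda$ acts on $\Lambda u$ through a finite dimensional exterior algebra. It follows that $\Lambda u$ contains a nonzero vector killed by all the generators, and this vector lies in $V$.

Let $\fq'\subset\fg_{\bar1}$ be a complement to $\fq$. The pairing $\langle x,\varphi\rangle=(x\varphi)(1)$ identifies $\fm/\fm^2$ with the dual of $\fq'$. Take $\varphi\in\fm$, $x_i\in\fq'$ and $v\in V$. From \eqref{eq:cov} and induction on $j$ we obtain
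\[
\varphi_\lambda\,x_1[f_1]\cdots x_j[f_j]v\equiv
\sum_{i=1}^j(-1)^{i-1}\lambda(f_i)\langle x_i,\varphi\rangle\,
x_1[f_1]\cdots\widehat{x_i[f_i]}\cdots x_j[f_j]v
\]
modulo expressions of the same kind with at most $j-2$ factors. So on leading terms, $\varphi_\lambda$ acts as contraction with the functional $x[f]\mapsto\lambda(f)\langle x,\varphi\rangle$. These functionals separate the points of $\fq'\otimes L$. Suppose that an element of the induced module with nonzero leading term in $\bigwedge^j(\fq'\otimes L)\otimes V$ maps to zero in $M$. Applying $j$ suitable operators $\varphi_\lambda$ to its image gives a nonzero vector of $V$. This contradiction proves the claim.

\medskip
As $M$ is irreducible, it is induced from $V$. Since induction is exact and faithful, $V$ is irreducible.

Finally let $\fg$ be of type II, and let $V'\subset M$ be an irreducible $\hg_{\bar0}$-submodule. The restrictions of the $\varphi(z_1)$ to $V'_\Om$ span a jet family. By Lemma \ref{lem:trivial}, $\fg_{\bar0}=\fg_{ss}$ acts trivially on it. But $h_0$ has only odd eigenvalues on $\cO_{\bar1}$. Hence $\varphi(z)V'=0$ for all odd $\varphi$. So $V'\subset V$, and $V'=V$.
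\end{proof}

\section{Currents with a pole}\label{sect:pole}

We write $z=z_1$ and $\eps=t-z$. The purpose of this section is to verify the hypothesis of Proposition \ref{prop:induced}.

\begin{proposition}\label{prop:reducible}
If $k\ne0$, then $M_\Om$ is reducible over $\fp_J$ for some $J=\eps^rL_\Om$.
\end{proposition}

Throughout the section we assume, on the contrary, that $M_\Om$ is irreducible over all these subalgebras. Jet modules may now have order $\eps^rL_\Om$ for any $r$.

\begin{lemma}\label{lem:ff}
\begin{enumerate}
\item Every jet family in $\End(M_\Om)$, for $\fp_J$ or for $\hg_\Om$, consists of scalars.
\item If $E$ is a jet module for $\hg_\Om$, then every submodule of $E\otimes M_\Om$ has the form $E'\otimes M_\Om$ for a submodule $E'\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A jet family for $\fp_J$ generates a jet family for $\hg_\Om$, because the codimension is finite and odd. By Lemma \ref{lem:trivial}, $\hg_{ss}$ acts trivially on the latter. The ideal generated by $\hg_{ss}$ is $\hg$. So the family consists of endomorphisms of the $\hg_\Om$-module $M_\Om$, and these are scalars.

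(2) It suffices to prove the statement for jet modules and submodules over $\fp_J$. By Lemma \ref{lem:sep}(2), a nonzero submodule $Y$ contains the image of an embedding $E''\otimes M_\Om\to E\otimes M_\Om$, with $E''$ an irreducible jet module. The matrix coefficients of this embedding span a jet family, so they are scalars. Thus $Y\supset E'\otimes M_\Om$ for a nonzero submodule $E'\subset E$. Now pass to $E/E'$ and use induction on $\dim E$.
\end{proof}

\subsection{Splitting off the pole}
Consider the Lie superalgebra $\fL=\fg\otimes L_\Om[\eps^{-1}]\oplus\Om c$ with bracket
\[
[x[f],y[g]]=[x,y][fg]+(x|y)\,{\rm Res}_{t=0}(g\,df)\,c .
\]
It contains $\hg_\Om$. Expansion in powers of $z^{-1}$, with
\[
\eps^{-1}=-\sum_{m\ge0}t^mz^{-m-1},
\]
defines an action of $\fL$ on $X=\Om\otimes_{\C(z)}M((z^{-1}))$. This module contains $M_\Om$ as a $\hg_\Om$-submodule. Lemma \ref{lem:nil} says that for each $v\in M$ and each even root $\beta$,
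\begin{equation}\label{eq:nil}
e_\beta[\eps^{-1}]^Nv=0\quad\text{in }X\text{ for some }N\ge1 .
\end{equation}

\begin{lemma}\label{lem:rho}
There are an even linear map $y\mapsto\rho_y$ from $\fg$ to $\End(M_\Om)$ and scalars $\gamma(a,y)\in\Om$ with the following properties. For $a=x[f]\in\hg_\Om$ define $b(a,y)\in\hg_\Om$ by
\[
[a,y[\eps^{-1}]]=f(z)\,[x,y][\eps^{-1}]+b(a,y).
\]
Then
\begin{equation}\label{eq:rho}
[a,\rho_y]=f(z)\rho_{[x,y]}+b(a,y)-\gamma(a,y).
\end{equation}
We have $\gamma(a,y)=0$ if $a\in\fg_{ss}\otimes1$, and also if $a\in\fg\otimes\eps^rL_\Om$ for a certain $r\geq 1$. There is an $\ell\in\Om$ such that $\gamma(x[\eps],y)=\ell\,(x|y)$ for all $x,y\in\fg$.
\end{lemma}

\begin{proof}
Let $I=\U(\fL)\otimes_{\U(\hg_\Om)}M_\Om$ and $\fn=\fL/\hg_\Om$. The modules $\Sym^j(\fn)$ and $A=\U(\fL)\otimes_{\U(\hg_\Om)}\Om$ are unions of jet modules, as one sees by bounding the total order of the poles.

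By \eqref{eq:nil}, the kernel $Y$ of $I\to X$ is nonzero, and $Y\cap I_0=0$. Let $j$ be minimal with $Y\cap I_j\ne0$. Then $Y\cap I_j$ embeds in $\Sym^j(\fn)\otimes M_\Om$. By Lemma \ref{lem:ff}(2), it contains a copy of $E\otimes M_\Om$ for a nonzero jet module $E$. Lemma \ref{lem:order} now gives a jet family $\Theta\subset\Hom(M_\Om,I_1)$ with $\Theta(M_\Om)\not\subset M_\Om$. We may assume that $\Theta$ contains the inclusion $\iota:M_\Om\to I_1$.

Compose the elements of $\Theta$ with $I_1\to\fn\otimes M_\Om$. The resulting matrix coefficients are scalars by Lemma \ref{lem:ff}(1). So we get a nonzero homomorphism $\Theta\to\fn$, whose kernel is $\Om\iota$ by the same lemma. As $\fg$ is simple, every nonzero submodule of $\fn$ contains the classes of all $y[\eps^{-1}]$. Hence $\Theta$ contains elements
\[
\sigma_y:u\longmapsto y[\eps^{-1}]\otimes u-\rho_yu,\qquad y\in\fg .
\]
By complete reducibility we can choose $y\mapsto\sigma_y$ to be even and $\fg_{ss}$-equivariant. Define $\gamma$ by
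\[
a\cdot\sigma_y=f(z)\sigma_{[x,y]}+\gamma(a,y)\iota .
\]
Written out, this is \eqref{eq:rho}. The two vanishing statements follow from equivariance and from the fact that $\Theta$ is a jet module. Finally $x[\eps]\cdot\sigma_y=\gamma(x[\eps],y)\iota$. Applying elements of $\fg\otimes1$ to this identity shows that $\gamma(x[\eps],y)$ is an even invariant bilinear form, and (F3) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reducible}}
The superalgebra $\hg_\Om$ acts on $\Hom(M_\Om,X)$, with $c$ acting by zero. Define operators on this space by
\[
D_y\theta=y[\eps^{-1}]\circ\theta-(-1)^{|y||\theta|}\theta\circ\rho_y .
\]
By \eqref{eq:rho}, for $a=x[f]$ we have
\begin{equation}\label{eq:D}
[a,D_y]=f(z)D_{[x,y]}+b(a,y)+\gamma(a,y).
\end{equation}
The inclusion $\omega:M_\Om\to X$ is annihilated by $\hg_\Om$. Let $\Theta^{(j)}$ be the span of all $D_{y_1}\cdots D_{y_i}\omega$ with $i\le j$. By \eqref{eq:D} and induction, $\Theta^{(j)}$ is a submodule annihilated by $\fg\otimes\eps^{r+j}L_\Om$. So it is a jet family, and Lemma \ref{lem:ff}(2) shows that the evaluation map
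\begin{equation}\label{eq:eval}
\Theta^{(j)}\otimes M_\Om\longrightarrow X
\end{equation}
is injective.

Fix an even root $\beta$, write $e=e_\beta$, and put $\theta_j=D_e^j\omega$. By \eqref{eq:D} we have $[h_\beta,D_e]=2D_e$ and $[f_\beta[\eps],D_e]=-h_\beta+\ell\kappa_\beta$. Therefore
\begin{equation}\label{eq:sl2}
h_\beta\cdot\theta_j=2j\,\theta_j,\qquad
f_\beta[\eps]\cdot\theta_j=j(\ell\kappa_\beta-j+1)\,\theta_{j-1}.
\end{equation}
Take $0\ne v\in M$ and $N$ as in \eqref{eq:nil}. Since $e[\eps^{-1}]\circ\theta=D_e\theta+\theta\circ\rho_e$, we have
\[
0=e[\eps^{-1}]^Nv=\sum_{j=0}^N\binom Nj\theta_j\big(\rho_e^{N-j}v\big).
\]
The map \eqref{eq:eval} is injective, and the nonzero $\theta_j$ are linearly independent by \eqref{eq:sl2}. Hence $\theta_N\otimes v=0$, so $\theta_N=0$. If $j\ge1$ is minimal with $\theta_j=0$, then \eqref{eq:sl2} gives $\ell\kappa_\beta=j-1\in\Z_{\ge0}$.

This holds for every even root, so $\ell=0$ by (F4). Thus $j=1$ for every $\beta$. In other words, $e_\beta[\eps^{-1}]$ maps $M_\Om$ into itself. Now $M((z^{-1}))\cap M_\Om=M\otimes\C(z)$ inside $X$. So for each $u\in M$,
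\[
\sum_{m\ge0}e_\beta(m)u\,z^{-m-1}\in M\otimes\C(z).
\]
It follows that the vectors $e_\beta(m)u$, $m\ge0$, span a finite dimensional space. Choose a finite dimensional $F\subset L$ such that each of them equals $e_\beta[g_m]u$ for some $g_m\in F$. The operators in $e_\beta\otimes L$ commute, so $e_\beta(m)^nu=e_\beta[g_m]^nu$ for all $n$. They are also locally nilpotent. Hence there is an $n$, independent of $m$, such that
\begin{equation}\label{eq:uniform}
e_\beta(m)^nu=0\qquad\text{for all }m\ge0 .
\end{equation}

Since $k\ne0$, (F4) gives an even root $\beta$ for which the integer $k\kappa_\beta$ is negative. Let $u\ne0$ have weight $\mu$. For the $\mathfrak{sl}_2$-triple containing $e_\beta(m)$, the vector $u$ has weight $\mu(h_\beta)+mk\kappa_\beta$, and this tends to $-\infty$ as $m\to\infty$. In an integrable $\mathfrak{sl}_2$-module, the $n$-th power of the raising operator is injective on vectors of weight at most $-n$. This contradicts \eqref{eq:uniform}. \qed

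\section{Classification theorem}\label{sect:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\fg$ be one of the Lie superalgebras \eqref{eq:list} and let $k\ne0$. Let $V$ run over the isomorphism classes of irreducible integrable $\hg_{\bar0}$-modules of level $k$.
\begin{enumerate}
\item If $\fg\ne A(m,n)$, the modules $\Ind(V)$ are irreducible and pairwise non-isomorphic. Every irreducible integrable $\hg$-module of level $k$ is isomorphic to one of them.
\item If $\fg=A(m,n)$, the modules $K^+(V)$ and $K^-(V)$ are irreducible and pairwise non-isomorphic. Every irreducible integrable $\hg$-module of level $k$ is isomorphic to one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:reducible} and \ref{prop:induced}, an irreducible integrable module $M$ of level $k$ is induced from an irreducible $\hq$-submodule $V'$, where $\fg_{\bar0}\subset\fq\subsetneq\fg$.

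(1) Here $M=\Ind(V')$, and $V'$ is the only irreducible $\hg_{\bar0}$-submodule of $M$. In particular $M$ determines $V'$. Given $V$, the cyclic module $\Ind(V)$ has an irreducible quotient $M$. It is integrable and contains $V$. Hence $V=V'$, and $\Ind(V)\to M$ is an isomorphism.

(2) The case $\fq=\fg_{\bar0}$ cannot occur, because $\Ind(V')$ has the proper nonzero quotient $K^+(V')$. Suppose that $\fq=\fq_+$. For any $a\in\C$, the sum of the eigenspaces of $\zeta$ in $V'$ with eigenvalues in $a+\Z_{\ge0}$ is a $\hq_+$-submodule. So $\zeta$ has only one eigenvalue on $V'$, and $\fg_{+1}\otimes L$ acts on $V'$ by zero. Thus $M=K^+(V')$. The case $\fq=\fq_-$ is symmetric.

The eigenvalues of $\zeta$ on $K^+(V)$ are bounded above and unbounded below, and the top eigenspace is $V$. For $K^-(V)$ the situation is reversed. So these modules are pairwise non-isomorphic. An irreducible quotient $M$ of $K^+(V)$ has eigenvalues bounded above and top eigenspace $V$. By what we have proved, $M$ is the Kac module $K^+$ of its top eigenspace. Hence $K^+(V)\to M$ is an isomorphism. The same argument applies to $K^-(V)$.
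\end{proof}

We next restore the derivation $d$. The first step of the proof is a standard argument from graded Clifford theory, cf. \cite{Da}.

\begin{theorem}\label{thm:d}
Let $\fg$ be one of the Lie superalgebras \eqref{eq:list}. Every irreducible integrable $G$-module of nonzero level is isomorphic to $K^\pm(V)$ if $\fg=A(m,n)$, and to $\Ind(V)$ otherwise, for an irreducible integrable $G_{\bar0}$-module $V$.

Conversely, let $V$ be such a module of nonzero level. If $\fg=A(m,n)$, the $G$-modules $K^\pm(V)$ are irreducible. In the other cases $\Ind(V)$ is irreducible whenever $V$ is irreducible over $\hg_{\bar0}$.
\end{theorem}

\begin{proof}
Let $M=\bigoplus_{n\in\Z}M_n$ be an irreducible integrable $G$-module of nonzero level, graded by the eigenvalues of $d$ after a shift. A nonzero homogeneous $\hg$-endomorphism of $M$ is invertible, and those of degree zero are scalars. So the homogeneous endomorphisms span either $\C$, or $\C[\tau,\tau^{-1}]$ with $\tau$ of degree $p>0$. In the first case put $p=0$ and $\bar M=M$. In the second put $\bar M=M/(\tau-1)M$. Then $\bar M$ is graded by $\Z/p\Z$, and each map $M_n\to\bar M_{\bar n}$ is bijective. In particular $\bar M$ has no proper nonzero graded submodules.

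We show that $\bar M$ is irreducible over $\hg$. In a nonzero submodule choose a nonzero $\fh$-weight vector with the least number of homogeneous components. Suppose that $u_1$ and $u_2$ are two different components. By minimality, every homogeneous weight vector of $\U(\hg)$ which kills $u_1$ also kills $u_2$. So $u_1\mapsto u_2$ extends to an endomorphism of $\bar M$ of nonzero degree in $\Z/p\Z$. It lifts to a homogeneous endomorphism of $M$ whose degree is not in $p\Z$, which is impossible. Thus the submodule contains a homogeneous vector and equals $\bar M$.

By Theorem \ref{thm:main}, $\bar M$ is $\Ind(\bar V)$ or $K^\pm(\bar V)$. Here $\bar V$ is the unique irreducible $\hg_{\bar0}$-submodule, or the extreme eigenspace of $\zeta$. So it is preserved by the action of the characters of $\Z/p\Z$ on $\bar M$, and is therefore graded. Let $V_n\subset M_n$ be the preimage of $\bar V_{\bar n}$, and let $V=\bigoplus_nV_n$. The natural map from $\Ind(V)$, respectively $K^\pm(V)$, to $M$ is bijective in each degree, because this is so for $\bar V$ and $\bar M$. By exactness of induction, $V$ is irreducible.

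The converse for Kac modules follows from this as in the proof of Theorem \ref{thm:main}(2). The last assertion follows from Theorem \ref{thm:main}(1).
\end{proof}

\begin{corollary}\label{cor:exist}
Let $k\ne0$. Irreducible integrable $G$-modules of level $k$ exist if and only if $k\kappa_\beta\in\Z$ for all even roots $\beta$. Each of them has an infinite dimensional weight space.
\end{corollary}

\begin{proof}
The condition is necessary by Section \ref{sect:ind}. Assume that it holds. For each simple ideal $\mathfrak a$ of $\fg_{\bar0}$, choose an irreducible integrable $\hat{\mathfrak a}$-module on which $c$ acts by $k$. It can be taken of highest weight if $k\kappa_\beta>0$ for the roots of $\mathfrak a$, and of lowest weight otherwise. In type I choose also a Fock module of level $k$ for the Heisenberg algebra $\hat\fz$. The tensor product $V$ of these modules is a $G_{\bar0}$-module which is irreducible over $\hg_{\bar0}$, and Theorem \ref{thm:d} applies.

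For the last statement, let $v\in V$ be a weight vector in any of the modules of Theorem \ref{thm:d}. Let $x,y$ be linearly independent odd root vectors lying outside the subalgebra $\fq$ from which we induce. The vectors $x(n)y(-n)v$, $n\in\Z$, are linearly independent and have the same weight.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} reduces the classification for the superalgebras \eqref{eq:list} at nonzero level entirely to the Lie algebra $\hg_{\bar0}$, whose irreducible integrable modules we have taken as the parameters. The modules $V$ in the proof of Corollary \ref{cor:exist} give explicit examples. So do their tensor products with finite dimensional irreducible evaluation modules, as in \cite{CP87,Li}. The non-existence theorem for finite dimensional weight spaces is explained by Corollary \ref{cor:exist}: integrability at nonzero level forces infinitely many odd currents to act freely.

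For $A(0,n)$, $B(0,n)$ and $C(m)$ the property (F4) fails, and so does the theorem, since these superalgebras have integrable highest weight modules of nonzero level \cite{KW}. We have not treated $A(n,n)$, whose Cartan subalgebra lacks the grading element $\zeta$, nor the twisted affine superalgebras.

\end{document}
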